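\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\shom}{\ms H\!om}
\newcommand{\send}{\ms E\!nd}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theorem}{Irreducibility Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{A short proof of the irreducibility of moduli of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

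\begin{document}

\begin{abstract}
We give a short proof that the stack of stable $\PGL_n$-torsors with fixed cohomology class and large second Chern class on a smooth projective surface is irreducible, in every characteristic prime to $n$. The numerical part of the argument rests on an elementary bound for spaces of homomorphisms, obtained by taking determinants. Bogomolov's inequality, restriction theorems, and estimates for Segre loci are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give a short proof of the following theorem of Lieblich \cite{L2}.

\begin{theorem}[Theorem \ref{T:main}]
Fix a polarized smooth projective surface $X$ over an algebraically closed field $k$, an integer $n\geq 2$ invertible in $k$, and a class $\alpha\in\H^2(X,\m_n)$. For all large $c$, the stable $\PGL_n$-torsors on $X$ with class $\alpha$ and $c_2=c$ form a stack of finite type which is either empty or irreducible. It is non-empty for infinitely many $c$.
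\end{theorem}

\noindent Both $c_2$ and stability refer to the Azumaya algebra of the torsor. The torsor is stable when every non-zero right ideal of smaller rank has negative slope. (For $n=1$ there is only the trivial torsor.)

We also prove the finer statement \cite[Theorem 6.3.1]{L2}: the torsors are schematically dense in a stack built from stable torsion free sheaves, which is an irreducible normal lci tame Deligne--Mumford stack. That statement also asserts properness, and here a correction is needed. We show that properness holds exactly when there are no strictly semistable sheaves. Thus it holds when the Brauer class of $\alpha$ has order $n$, and fails when $\alpha=0$.

Like the earlier proofs, ours degenerates twisted vector bundles to sheaves which are not locally free, and then passes to double duals. Two observations remove most of the work.

\begin{enumerate}
\item The only uniform bound required is one for $\dim\Hom(E,F)$, where $E$ and $F$ have bounded rank and slopes. This has an elementary proof in every characteristic. If some non-zero map $E\to F$ is degenerate, we cut $E$ or $F$ in two and use induction. If none is, the determinant bounds the dimension.
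\item There is no need to keep the sheaves stable during the degeneration. We allow a bounded amount of instability. Once a single boundary point has been found, the boundary has codimension at most $n-1$. The non-stable sheaves have large codimension, so some boundary point is stable.
\end{enumerate}

Section \ref{S:gen} lists the results that we quote. Apart from foundations, these are Kleiman's boundedness criterion, Langton's valuative criterion, and de Jong's period-index theorem. The last is used only for non-emptiness, which in turn implies it for unramified classes. Section \ref{S:est} contains the dimension estimates, and Section \ref{S:bd} the degeneration. The theorem is deduced in Section \ref{S:mod}.

\subsection*{Historical remarks}

For vector bundles on complex surfaces, asymptotic irreducibility is due to Gieseker and Li \cite{GL1,GL2} and to O'Grady \cite{OG1}. The simplest argument known to us is O'Grady's, which is outlined in \cite{OG2} and presented in \cite[Chapter 9]{HL}. Langer carried it over to positive characteristic \cite{La3}, using his versions of the Bogomolov inequality, the restriction theorems, and the Le Potier--Simpson estimate \cite{La1,La2}. Lieblich adapted it to twisted sheaves, first for Brauer classes of order $n$ \cite{L1} and then, building on Langer's work, in general \cite{L3}. The proof in \cite{L2} quotes the resulting structure theorem. We prove that theorem here.

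The first observation above replaces all the inequalities and restriction theorems just mentioned. The second removes the search for a \emph{very} stable bundle with non-stable restriction to a curve. With it go the dimension estimates for the locus of such restrictions and for the Segre loci, and the need to balance them against each other. One soft estimate, Proposition \ref{P:unstable}, is left, and it also produces stable bundles. Unlike O'Grady and Langer, we obtain no explicit constants.

The geometric outline is not new. The two steps in the proof of Proposition \ref{P:boundary}, the inequalities of Lemma \ref{L:dim}, and the induction through double duals are O'Grady's. The merging of components in Section \ref{S:irr} is the argument of Gieseker and Li, in the twisted form of \cite{L1}. Determinants are used to bound twisted endomorphisms in rank $2$ in \cite{OG1} and, as we recall, for division algebras in the manuscript \cite{AdJ}. What we add is the induction which covers all sheaves. Lemma \ref{L:quot} is a weak form of results of Li \cite{Li}, Ellingsrud--Lehn \cite{EL}, and Baranovsky \cite{Ba}, the last of whom also uses commuting matrices. Lemma \ref{L:rigid} is a standard Lefschetz argument. The idea of obtaining stable bundles by deforming subsheaves of finite colength is found in Artamkin's work \cite{Ar}.

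\section{Notation}

We keep $X$, $n$, and $\alpha$ as above. We write $K$ for the canonical class and $H$ for the polarization, which we may take to be very ample. The assertions of Theorem \ref{T:main} can be checked after extending $k$. They therefore hold over separably closed fields as well, and we may assume that $k$ is algebraically closed and uncountable. A variety is then never a countable union of constructible subsets of smaller dimension.

The \emph{members} of a stack are its $k$-points. Dimensions are those of stacks, so automorphisms count negatively. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$, and $\chi(E,F)=\sum(-1)^i\ext^i(E,F)$. All bounds may depend on $X$, $H$, $n$, $\alpha$ and the parameters named in the statement. The parameters $a$ and $b$ are non-negative integers.

\section{Generalities}\label{S:gen}

\subsection{Twisted sheaves}

Fix a $\m_n$-gerbe $\ms X\to X$ with class $\alpha$. A \emph{twisted sheaf} is a coherent sheaf on $\ms X$ on which $\m_n$ acts by scalar multiplication. It has a rational first Chern class, a degree $\deg E=c_1(E)\cdot H$, and a slope $\mu(E)=\deg E/\rk E$. Stability and semistability always refer to slopes. For twisted sheaves $E$ and $F$, the sheaf $\shom(E,F)$ descends to $X$. So does $\det F\otimes(\det E)^\vee$ if the ranks agree, and so does $\det E$ if $\rk E=n$.

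We use the following foundational facts, for which see \cite[\S2]{L1} and \cite[\S3, \S4.3.1]{L3}. They are the twisted forms of results in \cite[Chapters 1 and 2]{HL}.

\begin{enumerate}
\item Twisted sheaves form an algebraic stack locally of finite type, whose dimension at $E$ is at most $\ext^1(E,E)$. Their Quot schemes are projective. In a flat family of torsion free sheaves, stability is an open condition, and so is an upper bound on the degrees of subsheaves.
\item On a smooth curve (by Tsen's theorem), and on the completion of $X$ at a point, there is an invertible twisted sheaf. Tensoring with its dual turns twisted sheaves there into ordinary ones.
\item Serre duality holds: $\Ext^2(E,F)$ is dual to $\Hom(F,E\otimes K)$. So does the Riemann--Roch formula: if $E$ and $F$ have ranks $r,s>0$ and $\xi=c_1(F)/s-c_1(E)/r$, then
\begin{equation}\label{E:RR}
\frac{2\chi(E,F)}{rs}=\xi\cdot(\xi-K)+\frac{\chi(E,E)}{r^2}+\frac{\chi(F,F)}{s^2}.
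\end{equation}
\end{enumerate}

Let $\Tw$ be the stack of torsion free twisted sheaves of rank $n$ with trivialized determinant. We usually suppress the trivialization. It does not affect the isomorphism class of a member, and by the seesaw theorem it exists locally on any reduced base over which all fibers have trivial determinant. For $E\in\Tw$ put
\[
\delta(E)=\chi(\ms O_X)-\chi(E,E)=2n\,c_2(E)-(n^2-1)\chi(\ms O_X).
\]
This integer is locally constant in families. We write $\Tw_\delta$ for the substack on which it equals $\delta$, and $\Tw^s_\delta$ for the stable locus in it. Passing to a subsheaf of finite colength $l$ raises $\delta$ by $2nl$ and has no effect on the determinant or on stability.

\subsection{Deformation theory}\label{S:def}

As $n$ is invertible in $k$, the infinitesimal automorphisms, deformations, and obstructions of $E\in\Tw$ are given by the traceless parts $\Ext^i(E,E)_0$ for $i=0,1,2$; see \cite[\S4.5]{HL} and \cite[\S3.4]{L3}. Put
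\[
o(E)=\ext^2(E,E)_0=\hom(E,E\otimes K)_0.
\]
This function is upper semicontinuous. We call $E$ \emph{unobstructed} if $o(E)=0$. A smooth chart of $\Tw_\delta$ of relative dimension $d$ is, near a point over $E$, cut out by $o(E)$ equations in a smooth variety of dimension $d+\delta+o(E)$. In particular, an unobstructed sheaf is a smooth point and lies on only one irreducible component.

If $F\in\Tw$ is locally free and $E\subset F$ has finite colength, then $F=E^{\vee\vee}$. Hence
\begin{equation}\label{E:o}
\Hom(E,E\otimes K)_0=\{\phi\in\Hom(F,F\otimes K)_0:\phi(E)\subset E\otimes K\},
\qquad\text{so}\qquad o(E)\leq o(F).
\end{equation}

For an irreducible locally closed substack $Z\subset\Tw_\delta$, define
\[
e(Z)=\dim Z-\delta,\qquad o(Z)=\min_{E\in Z}o(E).
\]
Let $\partial Z\subset Z$ be the closed locus of sheaves which are not locally free.

\begin{lem}\label{L:dim}
With this notation, the following hold.
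\begin{enumerate}
\item We have $e(Z)\leq o(Z)$. If $Z$ is a component of an open substack of $\Tw_\delta$, then $e(Z)\geq0$.
\item Let $\Sigma\to\Tw_\delta$ be a morphism from a variety, whose image contains $E\in Z$. Then the preimage of $Z$ has dimension at least $\dim\Sigma+e(Z)-o(E)$.
\item If $\partial Z$ is non-empty, then $\dim\partial Z\geq\dim Z-(n-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the description of the charts. In the smooth variety containing a chart at $E$, the preimage of $Z$ has codimension $o(E)-e(Z)$. The codimension of a subvariety of a smooth variety cannot increase under pullback, which gives (2).

For (3), let $U$ be a component of a chart of $Z$ meeting $\partial Z$. A torsion free sheaf on a smooth surface has projective dimension at most $1$. So, \'etale locally on $X\times U$, the universal sheaf is the cokernel of an $(s+n)\times s$ matrix. It fails to be locally free where the matrix drops rank, and this locus has codimension at most $n+1$. The locus is finite over $U$, so its image has codimension at most $n-1$.
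\end{proof}

\subsection{Three quoted theorems}

\begin{thm}[Kleiman; {\cite[Theorem 1.7.8]{HL}}]\label{T:kleiman}
A set of coherent sheaves on $X$ with a common Hilbert polynomial is bounded if each of its elements $F$ admits an $F$-regular sequence $C,C'\in|H|$ for which $h^0(F)$, $h^0(F|_C)$, and $h^0(F|_{C\cap C'})$ are bounded independently of $F$.
\end{thm}

\begin{thm}[Langton \cite{Lt}; twisted form in {\cite[\S2.3.3]{L1}}]\label{T:langton}
A flat family of stable twisted sheaves over a smooth curve extends, after a finite base change, to a flat family of torsion free semistable twisted sheaves over the smooth projective model.
\end{thm}

\begin{thm}[de Jong \cite{dJ}]\label{T:dejong}
If a class in the Brauer group of $k(X)$ has order invertible in $k$, then its index equals its order.
\end{thm}

\section{Dimension estimates}\label{S:est}

\subsection{Homomorphisms}

\begin{defn}
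Let $\ms B(b)$ be the class of torsion free twisted sheaves $E$ of rank at most $n$ such that $\deg E\geq-b$ and every subsheaf of $E$ has degree at most $b$. Let $\Tw_\delta(b)\subset\Tw_\delta$ be the open substack of sheaves in $\ms B(b)$.
\end{defn}

Thus $\Tw_\delta(0)$ is the semistable locus, and any given torsion free sheaf of rank at most $n$ lies in some $\ms B(b)$. Additivity of degrees shows that
\begin{equation}\label{E:cut}
E\in\ms B(b),\quad G\subset E\text{ saturated},\quad\deg G\geq-2b
\quad\Longrightarrow\quad G,\ E/G\in\ms B(3b).
\end{equation}
The point of the next result is that no condition is imposed on $c_2$.

\begin{prop}\label{P:hom}
For each $b$ there is an integer $\beta(b)$ such that $\hom(E,F)\leq\beta(b)$ and $\ext^2(E,F)\leq\beta(b)$ for all $E,F\in\ms B(b)$.
\end{prop}

\begin{proof}
By Serre duality, after enlarging $b$, it is enough to bound $\hom(E,F)$. We do this for all $b$ at once, by induction on $\rk E+\rk F$. We may assume that $\Hom(E,F)\neq0$.

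Suppose that some non-zero $\phi:E\to F$ is not an isomorphism at the generic point. Its kernel $N$ and its image both have degree at most $b$, and their degrees add up to $\deg E\geq-b$. So both have degree at least $-2b$, as does the saturation $I\subset F$ of the image. If $N\neq0$ we use
\[
\hom(E,F)\leq\hom(N,F)+\hom(E/N,F).
\]
If $N=0$, then $0<\rk I<\rk F$ and we use
\[
\hom(E,F)\leq\hom(E,I)+\hom(E,F/I).
\]
In either case the right side is bounded by \eqref{E:cut} and induction.

Otherwise $E$ and $F$ have the same rank, and $L=\det F\otimes(\det E)^\vee$ is an invertible sheaf on $X$ of degree at most $2b$. The determinant
\[
\det:\Hom(E,F)\to\H^0(X,L)
\]
is a homogeneous polynomial map vanishing only at $0$. Therefore $\hom(E,F)\leq h^0(L)$. Since $H$ is very ample, a non-zero section of $L$ vanishes to order at most $2b$ at a given point. Hence $h^0(L)\leq\binom{2b+2}{2}$.
\end{proof}

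From now on we put $\beta=\beta(0)$. Thus $o(E)\leq\beta$ for every semistable $E\in\Tw$, and
\begin{equation}\label{E:beta}
e(Z)\leq o(Z)\leq\beta\qquad\text{for every irreducible closed }Z\subset\Tw^s_\delta.
\end{equation}

\begin{cor}\label{C:ft}
The stack $\Tw_\delta(b)$ is of finite type.
\end{cor}

\begin{proof}
Let $V$ be the double dual of one member. For $E\in\Tw_\delta(b)$ put $F=\shom(V,E)$. By \eqref{E:RR}, the Hilbert polynomial of $F$ is independent of $E$. Proposition \ref{P:hom} bounds $h^0(F)$, $h^0(F(-1))$, and $h^2(F(-1))$, and hence also $h^1(F(-1))$. For general $C,C'\in|H|$ we have
\[
h^0(F|_C)\leq h^0(F)+h^1(F(-1)),\qquad h^0(F|_{C\cap C'})=n^2H^2.
\]
By Theorem \ref{T:kleiman} there are $m$ and $N$ such that every $F(m)$ is generated by $N$ sections. Then every $E$ is a quotient of $V(-m)^{\oplus N}$, so all members occur in one Quot scheme of finite type.
\end{proof}

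\subsection{Sheaves which are not stable}

\begin{prop}\label{P:unstable}
Fix $a$ and $b$. For $\delta\gg0$, the locus of non-stable sheaves in $\Tw_\delta(b)$ has dimension less than $\delta-a$.
\end{prop}

\begin{proof}
A non-stable member fits into an exact sequence
\[
0\to E_1\to E\to E_2\to0
\]
with $E_1$ and $E_2$ non-zero and torsion free, and $0\leq\deg E_1\leq b$. By \eqref{E:cut}, both $E_i$ lie in $\ms B(3b)$. Such sequences are parametrized by open subsets of countably many relative Quot schemes over $\Tw_\delta(b)$, and it suffices to bound the dimensions of these.

Put $\chi_{ij}=\chi(E_i,E_j)$, so that $\sum\chi_{ij}=\chi(\ms O_X)-\delta$. Proposition \ref{P:hom} gives $\ext^1(E_i,E_j)\leq2\beta(3b)-\chi_{ij}$. A sequence is specified by $E_1$, $E_2$, an extension class, and a trivialization of the determinant. The dimension at the given sequence is therefore at most
\[
\ext^1(E_1,E_1)+\ext^1(E_2,E_2)+\ext^1(E_2,E_1)+1
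\leq\delta+\chi_{12}+6\beta(3b)+1-\chi(\ms O_X).
\]
It remains to see that $\chi_{12}\to-\infty$ uniformly as $\delta\to\infty$. Equivalently, we must show that a lower bound on $\chi_{12}$ bounds $\delta$.

Consider \eqref{E:RR} for the pair $(E_1,E_2)$. The class $\xi$ lies in the region $|\xi\cdot H|\leq2b$ of the real N\'eron--Severi space. By the Hodge index theorem, $\xi\cdot(\xi-K)$ is bounded above on this region and tends to $-\infty$ at infinity. Also $\chi_{ii}\leq2\beta(3b)$. So all three terms on the right of \eqref{E:RR} are bounded above, and a lower bound on $\chi_{12}$ bounds each of them below. Then $\xi$, $\chi_{11}$, and $\chi_{22}$ are bounded. By \eqref{E:RR} so are $\chi_{12}$ and $\chi_{21}$, and hence so is $\delta$.
\end{proof}

\subsection{Quotients of finite length}

\begin{lem}\label{L:quot}
If $F\in\Tw$ is locally free, the scheme of quotients of $F$ of length $l$ has dimension at most $(n+1)l$.
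\end{lem}

\begin{proof}
First consider quotients supported at a fixed point. Such a quotient, together with a basis of it, is determined by $n$ vectors in $k^l$ and two commuting nilpotent $l\times l$ matrices $A,B$, giving the action of local coordinates. The matrix $A$ lies in one of finitely many conjugacy classes. If its centralizer has dimension $z$, its class has dimension $l^2-z$. The matrix $B$ lies in a proper closed subset of the centralizer, because the identity is not nilpotent. So the pairs $(A,B)$ have dimension at most $l^2-1$. Forgetting the basis, we find that the quotients have dimension at most $nl-1$.

Quotients supported at $s\leq l$ variable points thus have dimension at most $2s+nl-s\leq(n+1)l$.
\end{proof}

\section{The boundary}\label{S:bd}

\subsection{Restriction to a curve}

\begin{lem}\label{L:rigid}
Let $C\in|mH|$ be a smooth curve. Let $\ms E=(E_t)$ be a family of locally free members of $\Tw$ over a smooth connected projective curve $T$. Suppose that all the $E_t|_C$ are stable, and that they are isomorphic to each other for $t$ in a dense open set. Then all the $E_t$ are isomorphic.
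\end{lem}

\begin{proof}
Pick a point $0$ in that open set, and put $E=E_0$. By semicontinuity and stability, each $\Hom(E|_C,E_t|_C)$ is spanned by an isomorphism. These spaces form a line bundle on $T$. Twisting $\ms E$ by its dual, we get an isomorphism $u_1:E_T\to\ms E$ over $C\times T$, which we may take to be the identity at $t=0$.

Suppose that $u_1$ has been extended to $u_j$ over $jC\times T$, still equal to the identity at $t=0$. The bundle $N=\send(E|_C)(-jC)$ has no sections, as $E|_C$ is stable. The obstruction to extending $u_j$ over $(j+1)C\times T$ lies in $\H^1(C\times T,N_T)$. By the K\"unneth formula, restriction to $t=0$ identifies this group with $\H^1(C,N)$. The obstruction vanishes there, because the identity extends. So $u_{j+1}$ exists, and it is the identity at $t=0$ because $\H^0(C,N)=0$.

Now fix $t$. For $j\gg0$, Serre duality and Serre vanishing give $\H^1(X,\shom(E,E_t)(-jC))=0$. So $u_j$ lifts to a map $E\to E_t$. Its determinant is a constant, which is non-zero along $C$. Hence the map is an isomorphism.
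\end{proof}

\subsection{Existence of boundary points}

\begin{prop}\label{P:boundary}
Fix $a$. For $\delta\gg0$, every irreducible closed $Z\subset\Tw^s_\delta$ with $e(Z)\geq-a$ has $\partial Z\neq\emptyset$.
\end{prop}

\begin{proof}
Independently of $\delta$, choose $m$ and a smooth curve $C\in|mH|$, of genus $g$, such that
\[
C^2+1-g=\tfrac12\,C\cdot(C-K)>a+\beta+n^2.
\]
Put $b=n\,C\cdot H$, and let $\overline Z$ be the closure of $Z$ in $\Tw_\delta(b)$.

If $\partial\overline Z$ is non-empty, it has dimension at least $\delta-a-(n-1)$ by Lemma \ref{L:dim}(3). For $\delta\gg0$ it then contains a stable sheaf, by Proposition \ref{P:unstable}, and this sheaf lies in $\partial Z$. So we assume that all members of $\overline Z$ are locally free, and derive a contradiction.

\smallskip
\emph{Step 1: some semistable $E\in\overline Z$ has non-stable restriction to $C$.}
Otherwise, restriction maps $Z$ to the moduli space of stable bundles of rank $n$ on $C$, whose dimension does not depend on $\delta$. For $\delta\gg0$ some fiber has positive dimension. So there is a family in $Z$, over a smooth connected curve, whose members are not all isomorphic but have isomorphic restrictions. Complete it by Theorem \ref{T:langton}. The new fibers have trivial determinant, since the Picard scheme is separated, so they are semistable members of $\overline Z$. They are therefore locally free with stable restriction to $C$. This contradicts Lemma \ref{L:rigid}.

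\smallskip
\emph{Step 2: elementary transformations of $E$.}
Choose an exact sequence $0\to S\to E|_C\to Q\to0$ of non-zero bundles on $C$ with $\mu(S)\geq\mu(Q)$. Let $G$ be the kernel of $E(C)\to Q(C)$. It is locally free and contains $E$, with $G/E=S(C)$ and $E/G(-C)=Q$. We obtain an exact sequence
\[
0\to Q\to G|_C\to S(C)\to0.
\]
By the standard bound \cite[Proposition 2.2.8]{HL}, this point of the Quot scheme of $G|_C$ lies on a reduced irreducible component $\Sigma$ with
\[
\dim\Sigma\geq\chi(C,Q^\vee\otimes S(C))
=\rk S\,\rk Q\,\bigl(\mu(S)-\mu(Q)+C^2+1-g\bigr)>a+\beta+n^2.
\]

For $\sigma\in\Sigma$, let $S_\sigma$ be the corresponding quotient and put $E_\sigma=\ker(G\to S_\sigma)$. These sheaves form a flat family containing $E$. They are torsion free, and all have determinant $(\det G)(-(\rk S)C)\cong\ms O_X$. They need not be semistable, but they are subsheaves of $E(C)$, and so they lie in $\Tw_\delta(b)$. The set $Y=\{\sigma:E_\sigma\in\overline Z\}$ is therefore closed in $\Sigma$, hence projective. Since $o(E)\leq\beta$, Lemma \ref{L:dim}(2) gives $\dim Y>n^2$.

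For $\sigma\in Y$, both $E_\sigma$ and $G$ are locally free. So $S_\sigma$ has no subsheaf of finite length, and it is a vector bundle on $C$. Taking fibers at $x\in C$ then defines a morphism $\rho_x$ from $Y$ to a Grassmannian of quotients of $G|_x$, whose dimension is less than $n^2$. Fix $x$, and choose an irreducible complete curve $T\subset Y$ contracted by $\rho_x$. The determinant of the universal quotient has degree $0$ on $\{x\}\times T$, and hence on $\{y\}\times T$ for every $y\in C$. There it is the pullback under $\rho_y$ of the ample Pl\"ucker bundle. So every $\rho_y$ contracts $T$. All points of $T$ then define the same quotient of $G|_C$, which is absurd.
\end{proof}

\subsection{Double duals}

\begin{defn}\label{D:plus}
Let $Z\subset\Tw^s_\delta$ be irreducible and closed. Consider the subsheaves $E\subset F$ of colength $1$, where $F\in Z$ is locally free at the support of $F/E$. We write $Z^+\subset\Tw^s_{\delta+2n}$ for the closure of the set of these $E$.
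\end{defn}

The pairs $(F,E)$ form a $\mathbf P^{n-1}$-bundle over a dense open substack of $X\times Z$. They are thus an irreducible family of dimension $\dim Z+n+1$, and $Z^+$ is irreducible.

\begin{prop}\label{P:descent}
Fix $a$. For $\delta\gg0$ and every irreducible closed $Z\subset\Tw^s_\delta$ with $e(Z)\geq-a$, there are an integer $l$ with $1\leq l\leq a+\beta+1$ and an irreducible closed $Z'\subset\Tw^s_{\delta-2nl}$ such that
\begin{enumerate}
\item $e(Z')\geq e(Z)$ and $o(Z')\geq o(Z)$;
\item if $e(Z')=e(Z)$, then $l=1$ and $(Z')^+\subset Z$;
\item if $e(Z')=e(Z)$ and $o(Z)>0$, then $o(Z')>o(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ms Q_l$ be the relative Quot scheme of pairs $(F,E)$, where $F\in\Tw^s_{\delta-2nl}$ is locally free and $E\subset F$ has colength $l$. Every member $E$ of $\partial Z$ comes from exactly one such pair with $l\geq1$, namely $(E^{\vee\vee},E)$. By Proposition \ref{P:boundary} and Lemma \ref{L:dim}(3), there are therefore $l\geq1$ and an irreducible closed $W\subset\ms Q_l$ which maps into $Z$ and has $\dim W\geq\dim Z-(n-1)$.

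Let $Z'$ be the closure of the image of $W$ under $(F,E)\mapsto F$. Lemma \ref{L:quot} gives $\dim Z'\geq\dim W-(n+1)l$, so
\[
e(Z')\geq e(Z)+(n-1)(l-1).
\]
With \eqref{E:beta}, this bounds $l$. Applying \eqref{E:o} to a general point of $W$ gives $o(Z')\geq o(Z)$. This proves (1).

If $e(Z')=e(Z)$, then $l=1$ and $\dim W=\dim Z'+n+1$. The preimage of $Z'$ in $\ms Q_1$ is irreducible of this dimension, so it equals $W$. Thus $Z$ contains every subsheaf of colength $1$ of every locally free member of $Z'$. These are dense in $(Z')^+$, which proves (2).

For (3), take a locally free $F\in Z'$ with $o(F)=o(Z')>0$, and a non-zero traceless $\phi:F\to F\otimes K$. At a general point $x$, the matrix $\phi(x)$ is non-zero and traceless. It is not a scalar, since $n$ is invertible in $k$. So it fails to preserve some hyperplane in $F|_x$. The corresponding subsheaf $E\subset F$ lies in $Z$, and $o(E)<o(F)$ by \eqref{E:o}.
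\end{proof}

\section{Moduli of twisted sheaves and of $\PGL_n$-torsors}\label{S:mod}

\subsection{Local structure}

\begin{prop}\label{P:local}
For $\delta\gg0$, the stack $\Tw^s_\delta$ is normal and lci of pure dimension $\delta$, and its locally free unobstructed members are dense.
\end{prop}

\begin{proof}
Suppose that $Z\subset\Tw^s_\delta$ is irreducible and closed, with $e(Z)\geq-1$ and $o(Z)>0$. Proposition \ref{P:descent}, with $a=1$, replaces $Z$ by a substack with the same two properties and a strictly larger value of the integer $e+o$. It lowers $\delta$ by at most $2n(\beta+2)$. For $\delta\gg0$ we can therefore apply it $2\beta+1$ times. But $e+o$ is non-negative at the start and never exceeds $2\beta$, by \eqref{E:beta}. So no such $Z$ exists, and the obstructed locus has dimension at most $\delta-2$.

By Lemma \ref{L:dim}(1), every component is then generically unobstructed and has dimension $\delta$. The charts of Section \ref{S:def} are thus complete intersections. They are smooth in codimension $1$, hence normal by Serre's criterion.

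By Lemma \ref{L:quot}, the sheaves of colength $l\geq1$ in their double duals form a locus of dimension at most
\[
\dim\Tw^s_{\delta-2nl}+(n+1)l.
\]
For $l>\beta$ this is at most $\delta+\beta-(n-1)l<\delta$, by \eqref{E:beta}. For $l\leq\beta$ and $\delta\gg0$ it is at most $\delta-(n-1)l<\delta$, by the previous paragraph. So the locally free sheaves are dense.
\end{proof}

\subsection{Irreducibility and non-emptiness}\label{S:irr}

Let $\Lambda_\delta$ be the set of irreducible components of $\Tw^s_\delta$, which is finite by Corollary \ref{C:ft}. Suppose that Proposition \ref{P:local} holds for all $\delta\geq\delta_0$. For such $\delta$ and $Z\in\Lambda_\delta$, the irreducible substack $Z^+$ contains unobstructed sheaves, by \eqref{E:o}. It therefore lies on exactly one component $\tau(Z)$. This defines maps
\[
\tau:\Lambda_\delta\to\Lambda_{\delta+2n}.
\]

\begin{lem}\label{L:merge}
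If $\delta\geq\delta_0$ and $Z_1,Z_2\in\Lambda_\delta$, then $\tau^l(Z_1)=\tau^l(Z_2)$ for $l\gg0$.
\end{lem}

\begin{proof}
Choose locally free unobstructed $F_i\in Z_i$. Put $V=F_1(-m)$, with $m>0$ so large that the global sections of each $\shom(V,F_i)$ generate its $1$-jets at every point. Among $1$-jets of $n\times n$ matrices, those whose determinant vanishes to order $2$ have codimension at least $3$. Indeed, corank at least $2$ has codimension $4$, and the determinant is a smooth function at matrices of corank $1$. So a general map $V\to F_i$ gives an exact sequence
\[
0\to V\to F_i\to L_i\to0,
\]
with $L_i$ an invertible twisted sheaf on a smooth curve $C_i\in|nmH|$. By \eqref{E:RR} we have $\chi(V,F_1)=\chi(V,F_2)$, and hence $\chi(V,L_1)=\chi(V,L_2)$.

Let $D_i$ be a sum of $l$ distinct general points of $C_i$, and let $E_i\subset F_i$ be the preimage of $L_i(-D_i)$. Removing one point at a time shows that $E_i\in\tau^l(Z_i)$. By \eqref{E:o}, $E_i$ is unobstructed. For $l\geq\hom(V,L_i\otimes K)$ we have
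\[
\Ext^2(L_i(-D_i),V)^\vee=\Hom(V,L_i(-D_i)\otimes K)=0.
\]

Consider the stack of pairs $(C,L)$, where $C\in|nmH|$ is smooth and $L$ is an invertible twisted sheaf on $C$ with $\chi(V,L)=\chi(V,L_1)-nl$. It is smooth over $|nmH|$, since $\H^2(C,\ms O_C)=0$. By Tsen's theorem, each non-empty geometric fiber is the stack of line bundles of one degree on a smooth connected curve. So this stack is irreducible.

The open substack on which $\Ext^2(L,V)=0$ contains both pairs $(C_i,L_i(-D_i))$. Since $\Hom(L,V)=0$, the spaces $\Ext^1(L,V)$ form a vector bundle over it. The total space is smooth and irreducible, and it parametrizes extensions
\[
0\to V\to E\to L\to0,\qquad\det E\cong(\det V)(C)\cong\ms O_X.
\]
Its open part on which $E$ is torsion free and stable sweeps out an irreducible subset of $\Tw^s_{\delta+2nl}$ containing $E_1$ and $E_2$. Each $E_i$ lies on only one component, so $\tau^l(Z_1)=\tau^l(Z_2)$.
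\end{proof}

\begin{prop}\label{P:irr}
For $\delta\gg0$, the stack $\Tw^s_\delta$ is empty or irreducible.
\end{prop}

\begin{proof}
Let $\delta\gg0$, and apply Proposition \ref{P:descent} with $a=0$ to a component $Z\in\Lambda_{\delta+2n}$. By Proposition \ref{P:local} we have $e(Z)=0$ and $e(Z')\leq0$. So $e(Z')=0$ and $l=1$. Thus $Z'$ is a component of $\Tw^s_\delta$, and $Z=\tau(Z')$.

Hence there is $\delta_1\geq\delta_0$ such that $\tau:\Lambda_\delta\to\Lambda_{\delta+2n}$ is surjective for all $\delta\geq\delta_1$. For each of the finitely many $\delta$ with $\delta_1\leq\delta<\delta_1+2n$, Lemma \ref{L:merge} shows that the surjection $\tau^l:\Lambda_\delta\to\Lambda_{\delta+2nl}$ is constant for $l\gg0$.
\end{proof}

\begin{prop}\label{P:nonempty}
The stack $\Tw^s_\delta$ is non-empty for arbitrarily large $\delta$.
\end{prop}

\begin{proof}
By Theorem \ref{T:dejong}, the index of $\alpha$ over $k(X)$ divides $n$. So there is a twisted sheaf of rank $n$ at the generic point. Extend it to a coherent twisted sheaf, and let $V$ be the double dual. After twisting by a multiple of $H$, we may assume that $\det V\cong\ms O_X(C)$ for a smooth curve $C$. The kernel $F$ of a surjection from $V$ onto an invertible twisted sheaf on $C$ has trivial determinant. So $F\in\Tw_\delta(b)$ for some $\delta$ and $b$.

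The subsheaves of $F$ of colength $l$ lie in $\Tw_{\delta+2nl}(b)$, with the same $b$. This stack is thus non-empty, and it has dimension at least $\delta+2nl$ by Lemma \ref{L:dim}(1). By Proposition \ref{P:unstable}, it has stable members for all $l\gg0$.
\end{proof}

\subsection{Consequences for torsors}

We recall the stack of \cite{L2}. Let $\ms P$ be the stack of flat families of untwisted torsion free sheaves of rank $n$ with trivialized determinant, defined \'etale locally on $X$. Let $\overline{\ms P}$ be its rigidification along $\m_n$, obtained by dividing isomorphisms by $\m_n$ and stackifying. Since $\SL_n/\m_n=\PGL_n$, the locally free sections of $\overline{\ms P}$ are the $\PGL_n$-torsors.

The local lifts to $\ms P$ of a section of $\overline{\ms P}$ over $X\times T$ form a $\m_n$-gerbe $\ms Y$ on $X\times T$. Let $\ms M$ be the stack whose $T$-points are the sections for which $\ms Y$ has class $\alpha$ \'etale locally on $T$. By proper base change, it is equivalent to require this on geometric fibers.

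A family in $\Tw$ is a morphism $\ms X\times T\to\ms P$ compatible with $\m_n$, so it induces a section of $\overline{\ms P}$. This defines a morphism
\[
q:\Tw\to\ms M.
\]
Lifting a $T$-point of $\ms M$ along $q$ amounts to choosing an isomorphism of $\m_n$-gerbes $\ms X\times T\cong\ms Y$. Hence, \'etale locally on $T$, the fiber of $q$ is the product of $T$ with the stack of $\m_n$-torsors on $X$. The latter is a disjoint union of copies of $\mathrm B\m_n$, indexed by the finite group $\H^1(X,\m_n)$. So $q$ is surjective, \'etale, and proper.

Two lifts of a point differ by an $n$-torsion line bundle, so stability and $\delta$ are defined on $\ms M$. For $c=\delta+(n^2-1)\chi(\ms O_X)$, let $\ms M(c)^s\subset\ms M$ be the open substack with preimage $\Tw^s_\delta$. This is the stack $\ms M^{\ms X}_n(c)^s$ of \cite{L2}.

If $E\in\Tw_\delta$ is locally free, the Azumaya algebra of $q(E)$ is $\send(E)$, and $c_2(\send(E))=c$. Its right ideals are the sheaves $\shom(E,G)$ with $G\subset E$, and these have slope $\mu(G)$. So the locally free locus of $\ms M(c)^s$ is exactly the stack of stable $\PGL_n$-torsors with class $\alpha$ and $c_2=c$.

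\begin{thm}\label{T:main}
For all sufficiently large $c$, the following hold.
\begin{enumerate}
\item The stack $\ms M(c)^s$ is a separated, normal, lci, tame Deligne--Mumford stack of finite type. It is irreducible if it is non-empty.
\item The stable $\PGL_n$-torsors form a schematically dense open substack of it.
\item It is proper if and only if every semistable member of the corresponding stack $\Tw_\delta$ is stable.
\end{enumerate}
Moreover, $\ms M(c)^s$ is non-empty for infinitely many such $c$. In particular, the Irreducibility Theorem holds.
\end{thm}

\begin{proof}
Stable sheaves are simple, so $\Tw^s_\delta$ is a Deligne--Mumford stack with automorphism groups $\m_n$. It is of finite type by Corollary \ref{C:ft}. Composing an \'etale atlas with $q$ gives an \'etale atlas of $\ms M(c)^s$, which is therefore a Deligne--Mumford stack of finite type. By the description of the fibers of $q$, its automorphism groups embed in $\H^1(X,\m_n)$, so it is tame.

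Normality, the lci property, density of the torsors, irreducibility, and non-emptiness descend along $q$ from Propositions \ref{P:local}, \ref{P:irr}, and \ref{P:nonempty}. A dense open substack of a reduced stack is schematically dense.

Since $q$ is proper and surjective, it remains to prove separatedness and (3) for $\Tw^s_\delta$. Let $\ms F$ and $\ms E$ be families in $\Tw_\delta$ over a discrete valuation ring with uniformizer $\pi$. Suppose that the special fiber $F$ of the first is stable and the special fiber $E$ of the second is semistable. We claim that every isomorphism $\phi$ of their generic fibers in $\Tw_\delta$ extends. Some multiple $\pi^j\phi$ extends to a map $\ms F\to\ms E$ which is non-zero on the special fiber. The map $F\to E$ is injective by stability. It is then an isomorphism, because $F$ and $E$ have the same determinant and the same $\delta$. So $\pi^j\phi$ is an isomorphism. Its determinant $\pi^{nj}$ is a unit, which forces $j=0$.

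The claim shows that $\Tw^s_\delta$ is separated. If all semistable members of $\Tw_\delta$ are stable, Theorem \ref{T:langton} shows that $\Tw^s_\delta$ is proper. Conversely, let $E\in\Tw_\delta$ be semistable. For $\delta\gg0$ it is a limit of stable sheaves, by Lemma \ref{L:dim}(1) and Proposition \ref{P:unstable}. If $\Tw^s_\delta$ is proper, the same family has a stable limit after a base change. By the claim, that limit is $E$.
\end{proof}

\begin{remark}
If the Brauer class of $\alpha$ has order $n$, then the rank of every twisted sheaf is divisible by $n$. All members of $\Tw$ are then stable, and $\ms M(c)^s$ is proper. If $\alpha=0$, twisted sheaves are ordinary sheaves. For an ideal sheaf $I$ of colength $l$, the sheaf $I\oplus\ms O_X^{\oplus(n-1)}$ is semistable but not stable. So $\ms M(2nl)^s$ is not proper for large $l$, and the condition in (3) cannot be dropped.
\end{remark}

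\begin{thebibliography}{99}

\bibitem{Ar} I.~V. Artamkin, \emph{Deforming torsion-free sheaves on an algebraic surface}, Math. USSR-Izv. \textbf{36} (1991), 449--485.

\bibitem{AdJ} M.~Artin and A.~J. de Jong, \emph{Stable orders over surfaces}, unpublished manuscript.

\bibitem{Ba} V.~Baranovsky, \emph{Moduli of sheaves on surfaces and action of the oscillator algebra}, J. Differential Geom. \textbf{55} (2000), 193--227.

\bibitem{dJ} A.~J. de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. \textbf{123} (2004), 71--94.

\bibitem{EL} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem{GL1} D.~Gieseker and J.~Li, \emph{Irreducibility of moduli of rank-2 vector bundles on algebraic surfaces}, J. Differential Geom. \textbf{40} (1994), 23--104.

\bibitem{GL2} D.~Gieseker and J.~Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. \textbf{9} (1996), 107--151.

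\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{La1} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem{La2} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem{La3} A.~Langer, \emph{Moduli spaces and Castelnuovo--Mumford regularity of sheaves on surfaces}, Amer. J. Math. \textbf{128} (2006), 373--417.

\bibitem{Lt} S.~G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem{Li} J.~Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. \textbf{37} (1993), 417--466.

\bibitem{L1} M.~Lieblich, \emph{Moduli of twisted sheaves}, Duke Math. J. \textbf{138} (2007), 23--118; arXiv:math/0411337.

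\bibitem{L2} M.~Lieblich, \emph{Compactified moduli of projective bundles}, Algebra Number Theory \textbf{3} (2009), 653--695. Statements are quoted from the arXiv version.

\bibitem{L3} M.~Lieblich, \emph{Moduli of twisted orbifold sheaves}, Adv. Math. \textbf{226} (2011), 4145--4182; arXiv:0803.3332.

\bibitem{OG1} K.~G. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996), 141--207; arXiv:alg-geom/9404004.

\bibitem{OG2} K.~G. O'Grady, \emph{Moduli of vector-bundles on surfaces}, arXiv:alg-geom/9609015.

\end{thebibliography}

\end{document}
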